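# Quasiparticle spectrum at a nearly nested antiferromagnetic critical point: a cascade of power laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional fermions at a Heisenberg spin-density-wave transition when the nesting angle $v$ at the hot spots is small. Two scaling regimes are known in this problem: the $z=2$ regime with a $\sqrt\omega$ self-energy, and the $z=1$ fixed point of Schlief, Lunts and Lee. We derive and solve an equation that holds at all energies between them. The two regimes are joined by a cascade of power laws with $z=2,\frac12,1;\ \frac32,\frac23,1;\ \frac43,\frac34,1;\dots$, whose boundaries and amplitudes we obtain exactly for $v\to0$. We find that (i) the cascade ends at the $z=1$ fixed point, but only at an energy smaller than any power of $v$, and with complex correction exponents, (ii) the mass enhancement saturates at $1.36\,v^{1/3}$, so no flat band forms in this range, and (iii) the hot-spot damping and the shadow-band intensity pass through the powers $\omega^{1/z}$.

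PACS: 71.10.Hf, 75.30.Fv, 75.40.Gb

&nbsp;

Electrons in a two-dimensional metal on the verge of antiferromagnetic order with $Q=(\pi,\pi)$ scatter most strongly at hot spots, where the Fermi surface meets the magnetic zone boundary. Chubukov [1] obtained an approximate Green function near these points by keeping power-law singularities and dropping logarithms. It rests on a susceptibility with dynamical exponent $z=2$ [2,3]. It predicts a $\sqrt\omega$ self-energy, a flat band, and a shadow band of intensity $\propto\sqrt\omega$. The logarithms were later found to drive the hot spots towards nesting [4,5]. For a small nesting angle $v$, Schlief, Lunts and Lee [6] found a controlled low-energy solution with $z=1$:

$$\chi^{-1}=|\Omega|+c_*(|q_x|+|q_y|),\qquad c_*\simeq\tfrac14\sqrt{vL},\qquad L\equiv\ln(1/v).\tag{1}$$

They placed its onset where $c_*q$ overtakes the bare $q^2$ term.

In this paper we compute $\chi$ and $G$ at small $v$, from the $z=2$ regime down to the regime (1). We work at $T=0$ and at the transition point. We will see that the term $c_*q$ has not yet formed at the expected crossover. A long sequence of other power laws intervenes, and their number grows without bound as $v\to0$.

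We start from the spin-fermion model for four pairs of hot spots, $l=1,\dots,4$ and $s=\pm$:

$$S=\sum_{l,s}\int_k\bar\psi_{ls}(-i\omega+\epsilon_{ls})\psi_{ls}+\frac12\int_q{\bf q}^2|\vec\phi|^2+g\sum_{l,s}\int_x\vec\phi\cdot\bar\psi_{ls}\vec\sigma\,\psi_{l,-s}.\tag{2}$$

Here $\int_k=\int d\omega\,d^2k/(2\pi)^3$, and the dispersions are $\epsilon_{1\pm}=-\epsilon_{3\pm}=vk_x\pm k_y$ and $\epsilon_{2\pm}=-\epsilon_{4\pm}=vk_y\mp k_x$. A counterterm keeps $\chi^{-1}(0)=0$. The coupling is taken weak compared with the bandwidth, so that curvature and a bare $\phi^4$ term can be left out.

Fermion loops are evaluated with $\epsilon_{l\pm}$ as integration variables. The Jacobian is $1/(2v)$, and $\int d\epsilon/(i\omega-\epsilon)=-i\pi\,{\rm sgn}\,\omega$. With $G_{ls}=(i\omega-\epsilon_{ls})^{-1}$, the bubble $2g^2\sum_{l,s}\int_kG_{ls}(k)G_{l,-s}(k+q)$ adds $\gamma|\Omega|$ to $\chi^{-1}$, where $\gamma=2g^2/(\pi v)$. We take $\gamma$ as the unit of energy and momentum. Then $g^2=\pi v/2$, and $v$ is the only parameter. Below, $C$ denotes numerical constants.

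The bubble has three two-loop corrections. Two contain a self-energy insertion. The one-loop self-energy of $\psi_{ls}$ depends on momentum only through $\epsilon_{l,-s}$, so these two diagrams contain $\int d\epsilon\,(i\omega-\epsilon)^{-2}=0$. The third is the vertex correction, in which we keep the full $\chi$. Since ${\rm tr}\,\sigma^a\sigma^c\sigma^b\sigma^c=-2\delta^{ab}$, it adds to $\chi^{-1}$

$$\begin{aligned}\Pi(q)&=-2g^4\sum_{l,s}\int_{k,p}\chi(p)\,G_{ls}(k)G_{l,-s}(k+q)G_{ls}(k+p+q)G_{l,-s}(k+p)\\&=\frac{\pi v}{8}\sum_{l,s}\int_p\frac{\chi(p)\,(|p_0|-|\Omega|)}{[i(p_0+\Omega)-\epsilon_{ls}(p+q)]\,[i(p_0-\Omega)-\epsilon_{l,-s}(p-q)]}.\end{aligned}\tag{3}$$

The second line follows from partial fractions and the identity

$$\int d\omega\,[{\rm sgn}(\omega+p_0+\Omega)-{\rm sgn}\,\omega]\,[{\rm sgn}(\omega+p_0)-{\rm sgn}(\omega+\Omega)]=4(|p_0|-|\Omega|).$$

We look for a solution of the form

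$$\chi^{-1}=|\Omega|+F(q_x)+F(q_y),\tag{4}$$

with an even function $F$ such that $v\ll F(q)/q\ll1$ for $0<q\ll1$. This hierarchy, and the neglect of higher diagrams, will be checked once $F$ is known.

For $l=1$, $s=+$, the denominator in (3) is $[i(p_0+\Omega)-X-P][i(p_0-\Omega)-X+P]$, with $X=vp_x+q_y$ and $P=p_y+vq_x$. The fermions cut off the $p_y$ integral before $F(p_y)$ matters. Integrating over $p_y$ and adding the four equal terms with $l=1,3$ gives

$$\Pi_{1,3}=-\frac{v}{16\pi}\int dp_0\,dp_x\,\frac{\max(|p_0|-|\Omega|,0)}{|p_0|+F(p_x)}\;\frac{|p_0|}{p_0^2+(vp_x+q_y)^2}.\tag{5}$$

The pairs $l=2,4$ give the same function of $q_x$, so the static part reproduces the form (4). At $\Omega=0$, after subtracting the value at $q=0$, we need $\int dp_0\,X^2/[(p_0^2+X^2)(|p_0|+F)]=H(|X|/F)$, where

$$H(t)=2\int_0^\infty\frac{dy}{1+y^2}\,\frac{t}{1+ty}=\frac{\pi t+2t^2\ln t}{1+t^2}.\tag{6}$$

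The integral shows that $H$ is increasing and concave. With $t=q/F(p)$ and $w=vp/F(p)$, the static part of (5) is

$$\frac{v}{8\pi}\int_0^\infty dp\,\Big[\tfrac12H(t+w)+\tfrac12H(|t-w|)-H(w)\Big].\tag{7}$$

For $F=p^2$ this reproduces the known two-loop logarithm [7]. In our case $w\ll1$, and $H$ is nearly linear on the scale $w$. For $t>w$ the bracket equals $H(t-w)$, up to $O(w\ln\frac1w)H(t)$. For $t<w$ it is $O(t^2\ln\frac1w)$. Dropping these errors, we obtain a closed equation:

$$F(q)=q^2+\frac{v}{8\pi}\int_0^{q/v}dp\;H\!\left(\frac{q-vp}{F(p)}\right).\tag{8}$$

The stiffness at momentum $q$ is thus produced by fluctuations with much larger perpendicular momenta, between $F^{-1}(q)$ and $q/v$. The softer those are, the larger is $F(q)$. This is a negative feedback with a long delay in $\ln q$, and we will see that it overshoots repeatedly.

We first show that, for small $v$, Eq. (8) has exactly one solution for which $c(q)=F(q)/q$ is bounded away from zero. In terms of $c$,

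$$c=q+{\cal T}[c],\qquad{\cal T}[c](q)=\frac{v}{8\pi}\int_0^{1/v}dr\;H\!\left(\frac{1-vr}{r\,c(qr)}\right).\tag{9}$$

The map ${\cal T}$ reverses inequalities. By concavity, ${\cal T}[\mu c]\ge{\cal T}[c]/\mu$ for $\mu\ge1$, so it does not amplify relative errors. On a constant $c$, with $w=v/c$, its value is

$$T(c)=\frac{w}{8\pi}\int_0^\infty\frac{H(t)\,dt}{(w+t)^2}=\frac w8\Big[\ln\frac1w-1+O(w\ln^2w)\Big].\tag{10}$$

The slope $-d\ln T/d\ln c$ is the ratio of the integrals of $tH'$ and $H$ in (9), so it lies strictly between 0 and 1. Since $\int_0^\infty(H-tH')\,dt/t^2=\pi$, it equals $1-(1+o(1))/\ln(1/w)$ at small $w$. The unique fixed point of $T$ obeys $c_*^2\simeq\frac v8[\ln(c_*/v)-1]$. This is the velocity in (1), now with the constant under the logarithm.

Let $c_-=v^{4/5}$ and $c_+=T(c_-)\simeq v^{1/5}L/40$. The map $c\mapsto q+{\cal T}[c]$ preserves the bounds

$$c_-\le c(q)\le q+c_+.\tag{11}$$

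The upper bound is immediate, and so is the lower bound for $q\ge c_-$. For $q<c_-$, keep only $v^{-1/5}<r<v^{-3/5}$ in (9). There $c(qr)\le(1+o(1))c_+$, and hence ${\cal T}\ge(1-o(1))\frac{v}{8c_+}\frac{2L}5=(2-o(1))c_-$.

Now iterate the map, starting from the two bounds in (11). Each lower bound yields an upper bound and vice versa. The two sequences converge monotonically to functions with $c_1=q+{\cal T}[c_2]$ and $c_2=q+{\cal T}[c_1]$. We claim that $c_1=c_2$.

Let $M_\infty=\limsup_{q\to0}\max_i|\ln(c_i/c_*)|$. As ${\cal T}[c](q)$ involves only momenta below $q/v$, comparison with constants gives $M_\infty\le\rho M_\infty$ with some $\rho<1$. Therefore $c_i\to c_*$ as $q\to0$. Also $c_1/c_2\to1$ as $q\to\infty$, so a nonzero $M=\sup|\ln(c_1/c_2)|$ would be attained at some $q>0$. But $|\ln({\cal T}[c_1]/{\cal T}[c_2])|\le M$, and adding $q$ to numerator and denominator makes this inequality strict. Hence $M=0$. The same argument applies to any two solutions bounded away from zero, which proves uniqueness.

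We next determine the exponents of this solution. By (8), $F$ is increasing. For $q\le1$,

$$\frac{R}{64}\le{\cal T}[c](q)\le CL^2R,\qquad R=\max_{1\le r\le1/v}\frac{v}{r^{-1}+c(qr)}.\tag{12}$$

For the lower bound, keep only $p<qr/2$ in (8) and use $H(t)\ge\frac\pi2\frac t{1+t}$. For the upper bound, use $H(t)\le CL\frac t{1+t}$, valid for $t\le1/v$. The part $r>1$ of (9) is then at most $CLR\int dr/r$. The part $r<1$ is at most $CvL$, while $R\ge v/3$.

Write $q=v^x$, $c=v^{h(x)}$ and $r=v^{-u}$. For $x\ge0$, Eq. (12) becomes

$$h(x)=\min\{x,\,1-m(x)\}+O\!\left(\frac{\ln L}L\right),\qquad m(x)=\max_{0\le u\le1}\min\{u,\,h(x-u)\}.\tag{13}$$

Without the error term, this is solved by the continuous function $h_0$ that equals $x$ for $x\le0$ and, for $n=1,2,\dots$,

$$h_0(x)=\begin{cases}(x-n+1)/n,&d_{n-1}\le x\le a_n,\\(2n-x)/(n+1),&a_n\le x\le b_n,\\ n/(2n+1),&b_n\le x\le d_n,\end{cases}\tag{14}$$

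$$a_n=\frac{3n^2-1}{2n+1},\qquad b_n=\frac{3n^2+n}{2n+1},\qquad d_n=a_n+1.\tag{15}$$

To verify this, note that $f(x)=x+h_0(x)$ is increasing, with $f(a_n)=b_n$ and $f(b_n)=d_n$. Therefore $m(x)$ is the maximum of $h_0(y)$ over the window $x-1\le y\le f^{-1}(x)$. There are three cases.

(a) For $0\le x\le b_1$, we have $m=x/2$. This gives the first two lines of (14) for $n=1$.

(b) For $b_n\le x\le d_n$, the window lies in $[b_{n-1},b_n]$ and contains the peak $y=a_n$. Thus $m=\frac{n+1}{2n+1}$, which gives the third line.

(c) For $d_n\le x\le b_{n+1}$, the window lies in $[a_n,a_{n+1}]$. There $h_0$ is convex, so the maximum is at an end of the window:
$$m=\max\Big\{\frac{2n+1-x}{n+1},\ \frac n{2n+1},\ \frac{x-n}{n+2}\Big\}.$$
The outer entries cross at $x=a_{n+1}$ with the value $\frac{n+1}{2n+3}$, so the middle entry never wins. This gives the first two lines of (14) for $n+1$.

The true $h$ stays close to $h_0$. For $x\le2/5$, Eqs. (11) and (13), together with $h(y)\le y$, give $h=x+O(\ln L/L)$. For $x\ge2/5$, the choice $u=1/5$ and the bound (11) give $m\ge1/5-o(1)$. Only $u\ge1/6$ then matters, and the same holds for $h_0$. Maxima and minima do not amplify errors, so each advance of $x$ by $1/6$ adds at most $C\ln L/L$ to the error. Thus

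$$|h(x)-h_0(x)|\le C(1+x)\,\frac{\ln L}{L}.\tag{16}$$

The amplitudes now follow by induction on $n$. Fix $x$ away from the points $b_n$ and $d_n$. The maxima in (a)–(c) are then isolated. By the estimate used in (12), all $y$ outside small fixed neighborhoods of them contribute less by a power of $v$. Inside these neighborhoods we may use the asymptotic form of $F$ already found, and then extend the convergent integrals. With $\zeta=n/(n+1)$, three integrals occur.

- Near $y=f^{-1}(x)$ we have $vp\ll q$ and $F\propto p^{1/\zeta}$. From (6), $\int_0^\infty H(r^{-1/\zeta})\,dr=\pi^2\zeta/[\sin\pi\zeta\,\sin(\pi\zeta/2)]$. The result is proportional to $q^\zeta$.
- Near the peak $y=a_n$ we have $vp\ll q\ll F(p)$. The result is $\frac{vq}8\int dp/F$.
- Near $y=x-1$ we have $q\ll F=Bp^\zeta$. The result is $v^\zeta q^{2-\zeta}/[8B(1-\zeta)(2-\zeta)]$, and $2-\zeta=\frac{n+2}{n+1}$ starts the next cycle.

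Each step uses only the interior of intervals already treated. Near $x=a_n$ the two dominant contributions add. We conclude that, for every fixed $n$ and $v\to0$,

$$F(q)\simeq\begin{cases}\alpha_n\,q\,(v^{1-n}q)^{1/n}+\beta_n\,(v^2q)^{n/(n+1)},&v^{b_n}\ll q\ll v^{d_{n-1}},\\[2pt]\kappa_n\,v^{n/(2n+1)}\,q,&v^{d_n}\ll q\ll v^{b_n}.\end{cases}\tag{17}$$

Here $\ll$ means smaller by a positive power of $v$. The amplitudes are fixed by $\alpha_1=1$ and

$$\beta_n=\frac{\pi\zeta\,\alpha_n^{-\zeta}}{8\sin\pi\zeta\,\sin\frac{\pi\zeta}2},\qquad\kappa_n=\frac18\int_0^\infty\frac{dp}{\alpha_np^{1/\zeta}+\beta_np^\zeta},\qquad\alpha_{n+1}=\frac{(n+1)^2}{8(n+2)\beta_n}.\tag{18}$$

In particular, $\beta_1=\pi/(8\sqrt2)$ and $\kappa_1=\pi\beta_1^{-2/3}/(6\sqrt3)$. By (4), $F\propto q^z$ means dynamical exponent $z$. The $n$-th cycle therefore consists of $z=\frac{n+1}n$, $z=\frac n{n+1}$ and $z=1$.

Consider now how the cascade ends. Let $M_j=\sup_{q\le v^j}|\ln(c/c_*)|$, so that $M_0\le L$. On the range $c_-\le c\le2$, the logarithmic slope of $T$ is at most $\rho=1-1/(2L)$ in magnitude. Comparison with constants then gives

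$$M_{j+1}\le\rho M_j+v^j,\qquad\text{hence}\qquad M_j\le2L\rho^{\,j}.\tag{19}$$

In the other direction, (16) gives $\ln(c_*/c)\ge L/(4n+2)-Cn\ln L$ at $x=a_n$. This remains large until $n\sim\sqrt{L/\ln L}$. Let $q_*$ be the momentum below which $c$ stays within a factor of two of $c_*$. The two estimates give

$$\frac{L^{3/2}}{C\sqrt{\ln L}}\le\ln\frac1{q_*}\le CL^2\ln L.\tag{20}$$

So Eq. (1) does set in, but at an energy $c_*q_*$ that is smaller than any power of $v$.

The oscillation is also a property of the fixed point itself. Linearizing $c={\cal T}[c]$ with $\delta c\propto q^{\sigma/L}$ gives
$$1+\frac v{8\pi c_*}\int_0^{1/v}dr\;tH'(t)\,r^{\sigma/L}=0,\qquad t=\frac{1-vr}{rc_*}.$$
As $v\to0$, the weight in this integral tends to $2\,dr/(Lr)$ on $v^{-1/2}<r<v^{-1}$. The equation therefore converges, uniformly for bounded $\sigma$, to

$$1+2\,\frac{e^{\sigma}-e^{\sigma/2}}{\sigma}=0.\tag{21}$$

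The second term is the average of $e^{\sigma u}$ over $\frac12<u<1$. Hence there is no real root, and none with ${\rm Re}\,\sigma\le0$. The first pair of roots is $\sigma\approx0.248\pm4.158\,i$, as substitution confirms. The fixed point thus has complex correction exponents that vanish as $1/L$. The corresponding deviation has period $1.51L$ in $\ln q$, and shrinks only by a factor $0.69$ per period.

It remains to check the terms omitted from (8). This step is diagrammatic power counting, of the same status as in Ref. [6]. We count up to logarithms and keep $\ln(1/q)\le L^3$, a range that contains $q_*$.

By (19), $M_3<M_2$, so the largest deviation from $c_*$ for $x\ge2$ occurs in $2\le x\le3$. Together with (16), this gives $c\gtrsim v^{2/3}$ for all $q$, and $v^{3/5}\lesssim c\lesssim v^{1/3}$ for $q<v^{4/3}$. The assumed hierarchy therefore holds, with $w\lesssim\bar w\equiv v^{1/3}$.

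Equation (7) of Ref. [6] bounds diagrams built with a propagator of the form (1) and a velocity $v\ll c\ll1$. A diagram with $E$ external legs, and $j$ loops besides its closed fermion loops, is at most $v^{(E-2)/2}(v/c)^j$. Each factor $v/c$ comes from integrating one boson line along the Fermi surface. For the propagator (4), this factor becomes
$$W(p_0)=v\int\frac{dp}{|p_0|+F(p)}\lesssim\min\big(\bar w,\ v/\sqrt{|p_0|}\big).$$
Corrections to the vertex, to the fermion velocities and to the $|\Omega|$ term are therefore of relative order $\bar w$ at most. For the $|\Omega|$ term this can be read directly from (5). The pairing kernel is also of order $\bar w$, so no pairing instability occurs in this range.

The static term needs more care, because it is itself small. A diagram for it has the dimension of energy and is subtracted at $q=0$. The region where its largest frequency is $p_0$ thus contributes at most $\bar w^{\,j-1}W(p_0)\min(p_0,q)$. For $j\ge2$ this gives

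$$\delta F\lesssim\bar w\,\min(\bar wq,\ v\sqrt q).\tag{22}$$

The two errors dropped from (7) obey the same bound; the second integrates to at most $q\max_{p>q/v}w^2$. Omitting $F(p_y)$ changes the vertex term by a relative amount $\lesssim q+\bar w$. For $q>v^{4/3}$ we have $F\gtrsim v\sqrt q$, so $\delta F/F\lesssim v^{1/3}$. For smaller $q$ we have $F\gtrsim v^{3/5}q$, so $\delta F/F\lesssim v^{1/15}$. These errors add over only $O(L^2)$ steps and vanish as $v\to0$.

With $\chi$ in hand, we can compute the fermionic Green function. By the same counting, the leading self-energy is the one-loop term $3g^2\int_p\chi(p)G_{l,-s}(k+p)$. We write $\epsilon_k$ and $\epsilon_{k+Q}$ for $\epsilon_{ls}$ and $\epsilon_{l,-s}$, and absorb the small static self-energy into them. In the rest, the fermionic pole fixes the momentum across the Fermi surface at $|\epsilon_{k+Q}|$. Integrating over the boson frequency and continuing to real $\omega$, we obtain

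$$G^{-1}(k,\omega)=\omega-\epsilon_k+\frac{3iv}{4\pi}\int_0^\infty dp\,\ln\!\left[1-\frac{i\omega}{F(p)+F(\epsilon_{k+Q})}\right].\tag{23}$$

Equations (17) and (23) are our main result. For $F=p^2$ the last term is $\frac{3iv}4\big(\sqrt{\epsilon_{k+Q}^2-i\omega}-|\epsilon_{k+Q}|\big)$. This is the known $z=2$ self-energy [4,5], and it has the scaling form of Ref. [1]. We now see that near nesting it holds only for $\omega\gg v^{4/3}$.

Two consequences for photoemission follow. The first concerns the flat band. If the $\sqrt\omega$ term persisted, it would exceed $\omega$ below $\omega\sim v^2$ and produce the dispersion $\omega\propto\epsilon_k^2$ of Ref. [1]. It is cut off before that. At a hot spot, (23) gives ${\rm Re}\,G^{-1}=(1+\lambda)\omega$ with $\lambda=\frac{3v}{4\pi\omega}\int_0^\infty dp\,\arctan(\omega/F)$. For $\omega\ll v^{4/3}$ the integral is dominated by $p\sim v^{2/3}$, because later cycles add only $v^{2/5}$ times logarithms. Hence

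$$\lambda\simeq\frac6\pi\,\kappa_1v^{1/3}=\frac1{\sqrt3}\left(\frac{128\,v}{\pi^2}\right)^{1/3}\approx1.36\,v^{1/3}.\tag{24}$$

The dispersion stays linear throughout the cascade. The slow logarithmic growth of $\lambda$ found in Ref. [6] takes over only at far lower energies.

The second consequence concerns the shadow band. Near $k_F+Q$, and for $|\epsilon_k|\gg F^{-1}(\omega)$, the spectral function is $A={\rm Im}\,G^{-1}/(\pi\epsilon_k^2)$. Since $F$ is increasing, $A$ has a peak at $\epsilon_{k+Q}=0$. Its height is $\Gamma/(\pi\epsilon_k^2)$, where

$$\Gamma(\omega)=\frac{3v}{8\pi}\int_0^\infty dp\,\ln\!\left[1+\frac{\omega^2}{F^2(p)}\right]\simeq\frac{3v\,F^{-1}(\omega)}{8\sin(\pi/2z)}\tag{25}$$

is also the damping at the hot spot. The last form holds inside every interval with $z>1/2$, and there the width of the peak is of order $F^{-1}(\omega)$. For $z=1/2$ the integral is logarithmic. The first five intervals are:

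| $z$ | range of $q$ | $F(q)$ | range of $\omega$ | $\Gamma(\omega)$ |
|---|---|---|---|---|
| $2$ | $v^{2/3}$ to $1$ | $q^2$ | $v^{4/3}$ to $1$ | $0.53\,v\,\omega^{1/2}$ |
| $1/2$ | $v^{4/3}$ to $v^{2/3}$ | $0.28\,v\,q^{1/2}$ | $v^{5/3}$ to $v^{4/3}$ | $\frac{96}{\pi^3}\,v^{-1}\omega^2\ln(v^{4/3}/\omega)$ |
| $1$ | $v^{5/3}$ to $v^{4/3}$ | $0.71\,v^{1/3}q$ | $v^2$ to $v^{5/3}$ | $0.53\,v^{2/3}\omega$ |
| $3/2$ | $v^{11/5}$ to $v^{5/3}$ | $0.60\,v^{-1/2}q^{3/2}$ | $v^{14/5}$ to $v^2$ | $0.61\,v^{4/3}\omega^{2/3}$ |
| $2/3$ | $v^{14/5}$ to $v^{11/5}$ | $0.49\,v^{4/3}q^{2/3}$ | $v^{16/5}$ to $v^{14/5}$ | $1.54\,v^{-1}\omega^{3/2}$ |

Higher-order contributions to $\Gamma$ are small inside each interval [8]. The $\sqrt\omega$ shadow band of Ref. [1] is the first member of this sequence, and the linear damping of Ref. [6] is its limit.

Separate power laws can be resolved only at very small $v$. At $v\sim10^{-2}$ the intervals overlap, and (8) would have to be solved numerically, which we have not done. The most accessible prediction is the first correction to the static susceptibility. In the original units it is
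$$\delta\chi^{-1}=\frac{\pi}{8\sqrt2}\,v\gamma^{3/2}\big(\sqrt{|q_x|}+\sqrt{|q_y|}\big),$$
with no adjustable constant. Monte Carlo simulations [9] found $z$ between 1.67 and 1.95 for $0.009\le v\le0.15$, with no clear approach to $z=1$. Equation (20) suggests why the fixed point may be hard to reach, but we attempt no quantitative comparison.

In conclusion, the susceptibility of the critical spin-fermion model near nesting obeys the single equation (8). Its unique solution connects the bare model to the $z=1$ fixed point through the cascade (17). Along the way the quasiparticles stay sharp, their mass enhancement saturates at (24), and the shadow band follows the powers $\omega^{1/z}$. We have not treated $v\sim1$, finite temperature or a finite correlation length.

This work builds on several earlier ones. The $\sqrt\omega$ self-energy goes back to Millis [3], and the four-leg fermion loop in (3) appears in Refs. [4,5]. The closest work is that of Lee and collaborators [6,10]. They identified the vertex diagram as the source of the boson dispersion, introduced the expansion in $v/c$, and found (1). Our Eq. (8) is their Schwinger–Dyson equation, with the bare term kept and without the assumption that $F$ is linear. We confirm their fixed point, but their onset energy, $c_*^2\sim vL$ in our units, is replaced by (20).

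Later work extended the fixed point to the whole Fermi surface and to pairing [11], and studied other spin symmetries near three dimensions [12]. The monotone iteration and the ratio argument used for uniqueness are standard tools [13]. To our knowledge, the cascade, the bounds (20), the complex exponents (21) and the resulting Green function have not been obtained before.

&nbsp;

[1] A. V. Chubukov, Phys. Rev. B **52**, R3840 (1995).

[2] J. A. Hertz, Phys. Rev. B **14**, 1165 (1976).

[3] A. J. Millis, Phys. Rev. B **45**, 13047 (1992); **48**, 7183 (1993).

[4] Ar. Abanov and A. V. Chubukov, Phys. Rev. Lett. **84**, 5608 (2000); **93**, 255702 (2004); Ar. Abanov, A. V. Chubukov and J. Schmalian, Adv. Phys. **52**, 119 (2003).

[5] M. A. Metlitski and S. Sachdev, Phys. Rev. B **82**, 075128 (2010), arXiv:1005.1288.

[6] A. Schlief, P. Lunts and S.-S. Lee, Phys. Rev. X **7**, 021010 (2017), arXiv:1608.06927.

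[7] Put $F=p^2$ and $q\ll v^2$ in (7), and use $H\simeq2\ln t+\pi/t$. The logarithm integrates to zero. The term $\pi/t$ gives $\frac{q^2}{8v^2}\ln(v^2/q)$ from $q/v\ll p\ll v$, and the same amount from $|vp-q|\ll q$. The total coefficient $1/(4v^2)$ agrees with the small-angle limit of Eq. (3.34) of Ref. [5].

[8] Power counting bounds the higher-order part of $\Gamma$ by $\bar wW(\omega)\,\omega$. This is smaller than (25) by a power of $v$ inside every interval except $v^2\ll\omega\ll v^{5/3}$. There the three-loop terms, of order $v\omega$, are negligible. At two loops there are vertex renormalizations of relative order $\bar w$, and the exchange partner of the one-loop process. In the latter, the three fermions on the cut lie within $\omega$ of their Fermi surfaces. This confines the sum of the two boson momenta along the Fermi surface to a range of order $\omega/v$. The exchange term is therefore at most of order
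$$\omega v^2\int_{|p+p'|\lesssim\omega/v}\frac{dp\,dp'}{[\omega+F(p)][\omega+F(p')]}\lesssim\frac{L\omega^2}v\ll v^{2/3}\omega .$$

[9] P. Lunts, M. S. Albergo and M. Lindsey, Nat. Commun. **14**, 2547 (2023), arXiv:2204.14241.

[10] S. Sur and S.-S. Lee, Phys. Rev. B **94**, 195135 (2016); P. Lunts, A. Schlief and S.-S. Lee, Phys. Rev. B **95**, 245109 (2017); A. Schlief, P. Lunts and S.-S. Lee, arXiv:1805.05252.

[11] F. Borges, A. Borissov, A. Singh, A. Schlief and S.-S. Lee, Ann. Phys. **450**, 169221 (2023), arXiv:2208.00730.

[12] A. Borissov, V. Calvera and S.-S. Lee, arXiv:2408.07158.

[13] A. C. Thompson, Proc. Amer. Math. Soc. **14**, 438 (1963).
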